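# Positivity of the odd Frobenius–Schur indicators for Drinfeld doubles of symmetric and classical Weyl groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured that all higher Frobenius–Schur indicators of the Drinfeld double of a symmetric group are nonnegative. We prove this for the $m$-th indicators for every odd $m$. We also prove the same statement for all classical Weyl groups and all alternating groups.

## 1. Introduction

Let $W$ be a finite group. The simple modules $V(g,\eta)$ of its complex Drinfeld double $D(W)$ are indexed by class representatives $g\in W$ and irreducible characters $\eta$ of $C_W(g)$. Their $m$-th Frobenius–Schur indicators are determined by the following formula ([KSZ]; see also [IMM, §2]):
$$
F_g(z):=\#\{(x,y)\in W^2: x^m=z=y^{-m},\ xyg=1\}=\sum_\eta \nu_m(V(g,\eta))\,\eta(z).
$$
For $g=1$ this counts the $m$-th roots of $z$.

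The best previous results are as follows.

* Scharf [S] proved that $F_1$ is a character of $S_n$ for every $m$. The same holds in type $B$, by Scharf, and in type $D$, by Adin, Hegedűs and Roichman; see [AHR].
* All second indicators equal $1$ for $D(S_n)$, by Kashina, Mason and Montgomery [KMM]. Guralnick and Montgomery [GM] extended this to all finite real reflection groups.
* All indicators of $D(S_n)$ are integers, by Iovanov, Mason and Montgomery [IMM]. Etingof [E, Theorem 2.1] extended this to $D(T\wr S_n)$ for every finite abelian group $T$.
* Nonnegativity of all indicators of $D(S_n)$ is conjectured in Courter's paper [C] and checked there for $n\le10$. Schauenburg [Sch] checked it for $n\le18$. Keilberg [K] singles out the question for symmetric and classical reflection groups as an important open problem.

To my knowledge, the conjecture was not known for all $n$ for any single $m>2$.

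**Theorem.** *Let $m$ be odd, let $T$ be a finite abelian group of order prime to $m$, and let $W$ be a normal subgroup of $T\wr S_n$ of index prime to $m$. Then $\nu_m(V)$ is a nonnegative integer for every simple $D(W)$-module $V$.*

*In particular, this holds for every odd $m$ when $W$ is a symmetric group, an alternating group, or a Weyl group of type $B_n$ or $D_n$.*

The case of even $m\ge4$ is not settled here.

We first take $W=S_n$ and write the plethystic logarithm of the generating series of the $F_g$ as a sum over dessins. We redistribute its terms among cyclic covers so that every dessin contributes nonnegatively, apart from certain *wild* ones (§§2–4). We then show that dessins without automorphisms outnumber the wild ones and compensate for them (§§5–6).

The plethystic approach follows the symmetric function proof of Scharf's theorem [St, Exercise 7.69]. The linear algebra in Lemma 1 is that of [IMM] and [E]. The characters in §3 are variants of those defining higher Lie characters, and the counting in §5 is in the spirit of [LS].

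Throughout, $m$ is a fixed odd positive integer.

## 2. Reduction to dessins

Consider formal sums of isomorphism classes $[E,g,z]$ of finite sets with two commuting permutations. They form a ring under disjoint union, graded by $|E|$. For a class function $\theta$ on a subgroup $A\le\operatorname{Aut}(E,g)$, put
$$
\operatorname{ch}\theta=\frac1{|A|}\sum_{a\in A}\theta(a)[E,g,a].
$$
This is unchanged by induction. We call a series a *character*, or a *virtual character*, if the corresponding class function on every $\operatorname{Aut}(E,g)$ is one. Products of characters are characters.

Let $\psi_\ell[E,g,z]$ consist of $\ell$ copies of $(E,g)$, permuted cyclically by a permutation whose $\ell$-th power is $z$ on each copy. Put
$$
\operatorname{Exp}X=\exp\sum_{\ell\ge1}\psi_\ell X/\ell .
$$
If $X$ is a character without constant term, then $\operatorname{Exp}X$ is a character. Indeed, Exp turns sums into products, and for $X=\operatorname{ch}\chi$ it gives the sum of the characters $\chi^{\otimes k}$ of the groups $A\wr S_k$.

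Define $\mathcal F$ and $\mathcal L$ by
$$
\mathcal F=\sum_{n\ge0}\ \sum_{g\in S_n/\mathrm{conj}}\operatorname{ch}F_g=\operatorname{Exp}\mathcal L .
$$
By [IMM], $\mathcal F$ is a virtual character. By induction on degree, so is $\mathcal L$. It therefore suffices to show that all multiplicities in $\mathcal L$ are nonnegative.

A *dessin* is a finite set of *edges* with permutations $x,y$ such that $x^m=y^m=1$ and $\langle x,y\rangle$ is transitive. The cycles of $x$, $y$ and $g=(xy)^{-1}$ are its black vertices, white vertices and faces. A dessin $Y$ is thus a bicoloured map on a closed oriented surface, of genus $h(Y)$. Its automorphism group acts freely on edges.

For a vertex $v$ put $n_v=m/\deg v$, and call $v$ a *$k$-cone* if $k\mid n_v$. Let $L(Y)$ be the least common multiple of the $n_v$. If $\bar v$ is the image of $v$ in a quotient $D/S$, then $n_{\bar v}=n_v|S_v|$.

A subgroup $B\le\operatorname{Aut}D$ of prime order $p$ is *bad* if $D/B$ has a $p$-cone. Equivalently, $D$ has a $p$-cone or $B$ fixes a vertex. A prime $p$ is *bad for* $a\in\operatorname{Aut}D$ if $\langle a\rangle$ contains a bad subgroup of order $p$. Equivalently, $p$ divides both the order of $a$ and $L(D/\langle a\rangle)$. Let $\gamma_D$ be the indicator function of the automorphisms with no bad prime.

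**Lemma 1.** $\displaystyle\mathcal L=\sum_D\sum_{s\mid L(D)}\frac{\mu(s)}s\,\psi_s\operatorname{ch}\gamma_D$, *where $D$ runs over the isomorphism classes of dessins.*

*Proof.* By the exponential formula, $\log\mathcal F$ sums $[E,g,z]$ over the transitive solutions of $x^m=z=y^{-m}$, each weighted by the inverse order of its automorphism group. In such a solution $z$ is semiregular, say of order $d$, and $Y=E/\langle z\rangle$ is a dessin.

Remove the vertices and face centres of $Y$ to obtain $Y^\circ$. The solutions over $Y$ are given by homomorphisms $c:H_1(Y^\circ)\to\mathbb Z/d$, each with weight $1/(d|\operatorname{Aut}Y|)$. The conditions on the local monodromies are $n_vc_v=1$ at black vertices and $n_vc_v=-1$ at white ones. Any local monodromies with total sum zero are realized by exactly $d^{2h(Y)}$ homomorphisms. The class $[E,g,z]$ depends only on $Y$, $d$ and the vector $f$ of face monodromies.

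The conditions force $\gcd(d,L(Y))=1$. Then $c_v=\pm1/n_v$, and $\sum_v c_v=0$ because black and white degrees have the same sum. So we may replace the conditions by $n_vc_v=0$, retaining the requirement $\gcd(d,L(Y))=1$.

The resulting objects consist of $\ell$ copies of a dessin $D$, permuted cyclically by $z$, with $z^\ell=a\in\operatorname{Aut}D$. Such an object has $\ell|C_{\operatorname{Aut}D}(a)|$ automorphisms. The requirement says that $a$ has no bad prime and $\gcd(\ell,L(D))=1$. Hence
$$
\log\mathcal F=\sum_D\ \sum_{\gcd(\ell,L(D))=1}\frac1\ell\,\psi_\ell\operatorname{ch}\gamma_D .
$$
Möbius inversion finishes the proof. ∎

The *fibre* $(Y,d,f)$ is the set of $c:H_1(Y^\circ)\to\mathbb Z/d$ with face monodromies $f$ and with all $n_vc_v=0$. A surjective $c$ defines a pair $(D,a)$ with $D/\langle a\rangle=Y$. The *bad primes* of the fibre are those dividing $\gcd(d,L(Y))$. Let $s$ be the largest divisor of $d$ composed of them.

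By Lemma 1, class functions $\theta_D$ on the groups $\operatorname{Aut}D$ satisfy $\mathcal L=\sum_D\operatorname{ch}\theta_D$ provided that, on every fibre,
$$
\sum_{c\text{ surjective}}\theta_D(a)=\mu(s)\,\#\{c:\operatorname{im}c=s\mathbb Z/d\mathbb Z\}.\tag{1}
$$

## 3. Transfer characters

Let $p\mid m$ be prime and write $\deg v=p^ik$ with $p\nmid k$. Call $v$ *$p$-marked* if $\pm k$ is congruent modulo $p$ to one of $1,\dots,(p-1)/2$. The sign is $+$ for black vertices and $-$ for white ones.

**Lemma 2.** *In a dessin with a $p$-cone, at least two vertices maximize the $p$-part of $n_v$. If these vertices are all $p$-marked or all unmarked, there are at least three.*

*Proof.* Black and white degrees have the same sum. So the units $\pm k$ of these vertices sum to zero modulo $p$. ∎

A dessin with a $p$-cone is *mixed at $p$* if it has both marked and unmarked $p$-cones, and *pure at $p$* otherwise. A bad subgroup $B$ of order $p$ is mixed or pure according as $D/B$ is. If $p$ is the only bad prime of $a$, the vertex stabilizers in $\langle a\rangle$ are $p$-groups. The marks on $D$ and $Y=D/\langle a\rangle$ then agree, so $Y$ is mixed exactly when the subgroup of order $p$ in $\langle a\rangle$ is.

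Choose an edge $\varepsilon_v$ at each $p$-marked vertex of $D$. For $a\in\operatorname{Aut}D$ write $a\varepsilon_v=x^{k_v}\varepsilon_{av}$, with $y$ in place of $x$ at white vertices. Then
$$
a\longmapsto\prod_v\exp(2\pi ik_v/\deg v)
$$
is a linear character. Let $\omega_p$ be its $p$-primary component, and put $\omega=\prod_{p\mid m}\omega_p$.

Suppose $(D,a)$ comes from $c$, and write $c_v=(d/t)k$, where $t$ is the order of $c_v$. The vertices above $v$, if marked, together contribute
$$
w(c_v)=\exp(2\pi i\bar k/t),\qquad k\bar k\equiv1\pmod t .
$$
In particular, $\omega_p(a)=1$ unless $p$ is bad for $a$.

Call a fibre *round* if $h(Y)=0$, $f=0$, and exactly two vertices have $\gcd(n_v,d)>1$.

**Lemma 3.** *Equation (1) holds with $\theta_D=\omega$ on fibres with no bad prime, on fibres with one bad prime at which $Y$ is mixed, and on round fibres.*

*Proof.* The first case is clear.

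In the second case let $p$ be the bad prime. Choose a homomorphism $\delta$ of order $p$ whose local monodromy is nonzero exactly at one marked and one unmarked $p$-cone. When an element of $p$-power order runs through a coset of the subgroup of order $p$, its value under $w$ runs through a coset of the $p$-th roots of unity. Hence $\prod_{v\text{ marked}}w(c_v)$ sums to zero on every coset of $\langle\delta\rangle$ in the fibre.

If $p^2\mid d$, translation by $\delta$ preserves surjectivity, and both sides of (1) vanish. Otherwise, sum over all $c$ whose prime-to-$p$ component is surjective. The nonsurjective ones have image $p\mathbb Z/d\mathbb Z$ and contribute $1$ each. This gives (1).

For a round fibre, both sides vanish unless $d$ divides $n_v$ at both distinguished vertices. (For the right side, use Lemma 2.) If it does, the surjective $c$ correspond to the generators of the rotation group of order $d$ of one spherical dessin. For each $p\mid d$, exactly one pole is $p$-marked, by Lemma 2. So $\omega$ is faithful on this group, and both sides equal $\mu(d)$. ∎

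## 4. The remaining fibres

Let $N=pq$, where $p\le q$ are odd primes. Take a dessin $Y$ with a divisor $e_\phi$ of $N$ assigned to each face $\phi$, and put $e_v=\gcd(n_v,N)$. Vertices and face centres with $e>1$ are *special*. Let $t$ be their number, and put $b=2h(Y)+t-1$. We call these data a *site of degree $N$* if $b\ge2$ and one of the following holds:

* $p<q$, and $Y$ has a $p$-cone and a $q$-cone;
* $p=q$, and $Y$ has $N$-cones, which are all $p$-marked or all unmarked.

A *tower* over a site is a sequence of dessins $D\to\hat Y\to Y$ consisting of cyclic covers of degrees $p$ and $q$, in either order, with ramification index $e_\phi$ at every face above $\phi$. A dessin is *wild* if it is the top of a tower.

Let $B\le\operatorname{Aut}D$ be pure of order $p$, and put $\hat Y=D/B$. Let $\Omega$ be the set of $p$-cones of $\hat Y$, and $\Phi$ the set of faces over which $D$ ramifies. Let $G\le\operatorname{Aut}\hat Y$ be the stabilizer of $\Phi$. Call $(\hat Y,\Phi)$ *free* if $G$ acts freely on $\Omega$ and has no bad subgroup of prime order other than $p$.

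**Lemma 4.** *The dessin $D$ is wild in each of these cases:*

(a) *some $(D,a)$ lies in a nonround fibre with at least two bad primes;*

(b) *some pure $B$ gives a pair $(\hat Y,\Phi)$ that is not free.*

*Proof.* (a) Suppose $D$ is not wild. For bad primes $p<q$, the quotient by the subgroup of order $pq$ in $\langle a\rangle$, labelled by its ramification at faces, must have $b\le1$. By Lemma 2 it is a sphere with just two special points, both vertices. So $D$ is a sphere and this subgroup rotates it about two vertices. The element $a$ commutes with this subgroup, so it is a rotation about the same vertices. Every prime dividing $d$ is now bad. Applying the same argument to each pair of primes shows that the fibre is round.

(b) The group $G$ has a subgroup $S$ of prime order $q$ such that either $q\ne p$ and $S$ is bad, or $q=p$ and $S$ fixes a $p$-cone. Since $S$ preserves $\Phi$, the cover $D\to\hat Y/S$ has constant ramification above each face.

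If $q=p$, the quotient has $p^2$-cones, and they all lie below $p$-cones of the pure dessin $\hat Y$. By Lemma 2 there are at least three, so the quotient is a site. If $q\ne p$, it is a site unless $b\le1$. In that event $\hat Y$ has exactly two $p$-cones, which contradicts purity. ∎

Now suppose that $(\hat Y,\Phi)$ is free. Let $\mathcal Z$ be the family of subgroups of $G$ acting freely on all vertices. It has two properties.

1. If $Z\in\mathcal Z$, then $|\Omega/Z|\ge3$, because $\hat Y/Z$ is pure.
2. If $Z\in\mathcal Z$ and $Z\le S\le G$ with $p\nmid|S:Z|$, then $S\in\mathcal Z$, because vertex stabilizers in $G$ are $p$-groups.

For $u\in\mathbb F_p^\Omega$ let $G_u=\{\sigma\in G:\sigma u\in\mathbb F_p^\times u\}$. For $Z\in\mathcal Z$ and $\gamma\in\mathbb F_p$, let $H(Z,\gamma)$ be the set of $Z$-invariant vectors with $\sum_{v\in\Omega/Z}u_v=\gamma$.

**Lemma 5.** *There is a canonical function $\lambda:\mathbb F_p^\Omega\to[-\frac1{p-1},1]$, invariant under $G$ and under nonzero scalars, with the following properties. We have $\lambda(u)=1$ unless $u\ne0$ and $G_u$ fixes $u$. Moreover, the function*
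$$
\vartheta(u,Z)=\begin{cases}\lambda(u)&\text{if }p\nmid|G_u:Z|,\\1&\text{otherwise}\end{cases}
$$
*sums to zero on every $H(Z,\gamma)$.*

*Proof.* Call $u\in H(Z,\gamma)$ *generic* if $u\ne0$ and $G_u=Z$. Put $\lambda=1$ on vectors that are generic for no pair $(Z,\gamma)$. By descending induction on $|Z|$, give the generic vectors of $H(Z,\gamma)$ the common value that makes the sum vanish. If the proportion of nongeneric vectors is at most $1/p$, this value exists and has absolute value at most $1/(p-1)$. We prove this bound in all cases but one, which we compute directly.

Put $k=|\Omega/Z|$, so that $|H(Z,\gamma)|=p^{k-1}$ and $|G:Z|$ divides $k$. The case $G=Z$ is clear. Otherwise, every nongeneric vector lies in an eigenspace of a minimal overgroup $S$ of $Z$. The indices $r=|S:Z|$ satisfy
$$
\sum_S(r-1)\le|G:Z|-1 .
$$
Each eigenspace has dimension at most $k/r$. Nontrivial eigencharacters occur only if $r\mid p-1$, and there are at most $r-1$ of them. If $p\nmid r$, then $k\ge3r$ by the two properties of $\mathcal Z$, and the sum condition is nontrivial on $S$-invariant vectors. So $S$ accounts for a proportion at most
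$$
p^{k/r-k+1}\quad(p\mid r),\qquad\qquad (1+(r-1)p)\,p^{k/r-k}\quad(p\nmid r).
$$

If some $r$ equals $k$, then $S=G$ is unique and $p\mid r$. The proportion is at most $p^{2-k}\le1/p$. Otherwise $k=6$ or $k\ge8$.

For $k\ge8$ the total is at most $(|G:Z|-1)(p+1)p^{-k/2}\le1/p$. Here the bound $|G:Z|\le k$ suffices unless $(p,k)=(3,8)$. In that case $G\in\mathcal Z$, so $|G:Z|\le2$.

For $k=6$ there are $0$, $1$ or $3$ overgroups of index $2$. There are at most two of index $3$, and these require $p=3$. For $p\ge5$ the total is at most $3(p+1)/p^3\le1/p$. For $p=3$ it is at most $6/27$, unless $Z$ is normal in $G$ and $G/Z\cong S_3$.

In this last case $S_3$ acts regularly on six coordinates, and $H(Z,\gamma)$ has $243$ elements. If $\gamma\ne0$, only vectors fixed by an involution are nongeneric, and there are at most $27$.

Let $\gamma=0$. The $(-1)$-eigenspaces of the three involutions contain $75$ vectors in all. The subgroup of order $3$ fixes $6$ more. These $81$ vectors, which include the three constants, have $\vartheta=1$. Each overgroup $S$ of index $2$ lies in $\mathcal Z$, and $H(S,0)$ consists of the constants and six further vectors. On it $\vartheta(u,Z)=\vartheta(u,S)$, so by induction those six vectors contribute $-3$. There remain $243-81-18=144$ generic vectors. Their required value is $-(81-9)/144=-1/2$, which is in the permitted range. ∎

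**Proposition 6.** *There are class functions $\theta_D$ satisfying (1), with $\theta_D(1)=1$ and $|\theta_D|\le1$, such that $\theta_D$ is a nonnegative real combination of characters whenever $D$ is not wild.*

*Proof.* On the fibres of Lemma 3 put $\theta_D(a)=\omega(a)$.

On a nonround fibre with at least two bad primes, take $\theta_D(a)$ to be the constant that gives (1). Its absolute value is at most $1$. Indeed, if $s$ is squarefree, Lemma 2 provides a homomorphism of order $s$ in the fibre $(Y,d,0)$. Adding it injects the set counted on the right of (1) into the set of surjective $c$.

The remaining fibres have one bad prime $p$, at which $Y$ is pure. Let $B\le\mathbb Z/d$ have order $p$, and let $\mathcal U$ be the group of $B$-valued elements of the fibre $(Y,d,0)$. Consider a coset $c+\mathcal U$ with $c$ surjective. The pair $(\hat Y,\Phi)$ and the subgroup $Z=\langle a\rangle/B$ of $G$ are the same throughout this coset. The coset has at most one nonsurjective member, and has none if $p^2\mid d$. For (1) we need the sum over its surjective members to be $-1$ if there is such a member, and $0$ otherwise.

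If $(\hat Y,\Phi)$ is not free, achieve this with a constant.

If it is free, then $Z\in\mathcal Z$. To see this, note that a nontrivial vertex stabilizer in $\langle a\rangle$ contains $B$, so the vertex maps into $\Omega$, where $Z$ acts freely. Let $u\in B^\Omega\cong\mathbb F_p^\Omega$ be the vector of local monodromies of $D\to\hat Y$, and put
$$
\theta_D(a)=\vartheta(u,Z).
$$
As $c$ varies in its coset, $u=(c_v)$ is equidistributed on some $H(Z,\gamma)$. A nonsurjective member has $u=0$ and $\vartheta=1$. So Lemma 5 gives the required sum.

These definitions depend only on the isomorphism class of $(D,a)$, and (1) now holds on all fibres.

Suppose $D$ is not wild, and put $A=\operatorname{Aut}D$. By Lemma 4, neither of the two assignments of a constant is used on $A$. For a pure subgroup $B$ we have $N_A(B)/B\le G_u$, and an element scales $u$ according to its action on $B$.

For each $p\mid m$ define $\theta^{(p)}=\omega_p$, unless a Sylow $p$-subgroup $P$ of $A$ is cyclic and contains a pure subgroup $B$. In that case put $\theta^{(p)}=1$ if $\vartheta(u,P/B)=1$. If $\vartheta(u,P/B)\ne1$, then $G_u$ fixes $u\ne0$, so $N_A(B)$ centralizes $B$. Hence $N_A(P)$ centralizes $P$, and Burnside's transfer theorem gives a normal subgroup $A_0$ of index $p$. Let $\theta^{(p)}$ be $1$ on $A_0$ and $\lambda(u)$ elsewhere. This is a nonnegative combination of characters of $A/A_0$, because $-\frac1{p-1}\le\lambda(u)\le1$.

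It remains to check that $\theta_D=\prod_p\theta^{(p)}$. Each $\theta^{(p)}(a)$ is $1$ unless $p$ is bad for $a$. On the fibres of Lemma 3 all bad subgroups of $\langle a\rangle$ are mixed, so equality holds there.

So let $a$ have one bad prime $p$, with $B$ pure. If $P$ is cyclic, equality holds by construction. Otherwise $p$ divides $|N_A(B):\langle a\rangle|$, and so $\vartheta(u,Z)=1$. Also $p$ divides the index of $Z$ in the subgroup of $G$ fixing $u$. Each value of $u$ therefore occurs a multiple of $p$ times on $\Omega/Z$. Thus $\omega_p(a)=1$ as well. ∎

## 5. Primitive covers of a site

Fix $N=pq$ with $p\le q$, and put $M=N!$. For $1<e\mid N$, let $C_e\subset S_N$ be the class of permutations with all cycles of length $e$. These permutations are even. We have $|C_e|=M/z_e$, where $z_e=e\cdot2e\cdots N$. We use the bounds
$$
|C_e|\ge|C_p|\ge M^{0.6},\qquad
|C_N|\ge\begin{cases}M^{0.82}&N=9,\\M^{0.9}&N\ge15,\end{cases}\qquad
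\#\{\sigma:\sigma^2=1\}\le M^{2/3}.\tag{2}
$$
For the first, comparing $i^3$ with $(i-1)i(i+1)$ gives $z_p^3\le1.21\,MN^2/(N-1)\le M^{1.2}$. The second follows from $|C_N|=M/N$. The third follows by induction from the recursion $I_n=I_{n-1}+(n-1)I_{n-2}$ for the number of solutions in $S_n$, starting with $I_6=76$ and $I_7=232$.

**Lemma 7.** *Let $\pi\in S_N$ be even. Choose $\sigma_1\in C_{e_1}$ and $\sigma_2\in C_{e_2}$ uniformly and independently. Assume that $\operatorname{lcm}(e_1,e_2)=N$ if $p<q$, and that $e_1=e_2=N$ if $p=q$.*

*Then $\sigma_1\sigma_2\pi\in C_N$ with probability at least $1/N$. The probability that, in addition, $\sigma_1$ and $\sigma_2$ preserve no common nontrivial block system is at least $1/(2N)$ if $p<q$, and at least $3/(2N)$ if $p=q$.*

*Proof.* Let $\chi_i$ be the hook character of degree $\binom{N-1}i$. By Frobenius's formula, the first probability is
$$
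\frac1N\sum_{i=0}^{N-1}(-1)^i\frac{\chi_i(\sigma_1)\chi_i(\sigma_2)\chi_i(\pi)}{\chi_i(1)^2}.
$$
For $\sigma\in C_e$ we have $\sum_i\chi_i(\sigma)(-X)^i=(1-X^e)^{N/e}/(1-X)$. Hence
$$
|\chi_i(\sigma)|=\binom{N/e-1}{\lfloor i/e\rfloor}\le\chi_i(1)^{1/e}.
$$
The two extreme terms of the sum equal $1$.

Let $X_p=\prod_{j=2}^q\binom{jp-1}{p-1}$ be the number of systems with blocks of size $p$, and define $X_q$ symmetrically.

If $p=q$, the other terms total at most $\sum_{i=1}^{N-2}\binom{N-1}i^{-1}<0.43$ in absolute value. Each $N$-cycle preserves exactly one nontrivial system. A common system therefore has probability $1/X_p<0.04/N$, and this case follows.

Let $p<q$. The terms $i=1,2,N-3,N-2$ total less than $0.17$ in absolute value. The remaining nonextreme terms total at most
$$
(N-6)\bigl(6/(N-3)^3\bigr)^{7/15}<0.65 .
$$
This proves the first assertion.

To bound the probability of a common system, take powers and assume $\sigma_1\in C_q$ and $\sigma_2\in C_p$. They preserve respectively $1$ and $p^{q-1}$ systems with blocks of size $q$. They preserve respectively $q^{p-1}$ and $I$ systems with blocks of size $p$, where $I\le p^{q-1}q!$, and $I=91$ for $N=15$. These counts follow because each block is either a cycle or a transversal of a set of cycles. It suffices to show that both terms of
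$$
p^{q-1}/X_q+q^{p-1}I/X_p
$$
are at most $1/(4N)$.

For the first, $X_q\ge\binom{2q-1}{q-1}\binom{N-1}{q-1}\ge4q^2p^{q-1}$.

For $N=15$ the second is $25\cdot91/1401400$. For $q\ge7$, use $\binom{2p-1}{p-1}\ge\frac53\cdot2p$, and $\binom{jp-1}{p-1}\ge pj^{p-1}$ for $j\ge3$. Since $q!/2\ge7.3q^3$, these give
$$
X_p/I\ge\tfrac53(q!/2)^{p-2}\ge4pq^p.\qquad∎
$$

Fix a site $Y$ of degree $N$ and genus $h$. A *full cover* of $Y$ is a degree $N$ cover with primitive monodromy group, with local monodromy in $C_e$ at each special point of label $e$, and unramified elsewhere. It is again a dessin. A primitive group of composite degree has trivial centralizer, so each isomorphism class of full covers comes from exactly $M$ homomorphisms to $S_N$.

By Lemma 2, a site with $p=q$ has at least three $N$-cones. A site with $p<q$ has a set of vertices with labels
$$
(N,N),\qquad(N,p,q),\qquad\text{or}\qquad(p,p,q,q),
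$$
according as it has at least two, exactly one, or no $N$-cones. We call such a set a *core*.

Let $\Pi$ be the product of the $|C_e|$ over all special points. Put $\kappa=2/3$ if $p=q$. If $p<q$, put $\kappa=2$ when $t\ge3$ and there is an $N$-cone, and $\kappa=2N$ otherwise.

**Lemma 8.** *The site has at least $Q:=M^{2h-2}\Pi/\kappa$ isomorphism classes of full covers.*

*Proof.* Use the standard presentation of the fundamental group of the surface punctured at the special points.

If $t\ge3$ and there is an $N$-cone, there are two other special points to which Lemma 7 applies. Choose the images of all generators other than these three arbitrarily, subject to the prescribed classes. Then choose $\sigma_1,\sigma_2$ by Lemma 7, and solve the relation for the $N$-cycle at the $N$-cone. This gives at least $MQ$ homomorphisms.

If there is no $N$-cone, let a $p$-cone and a $q$-cone jointly play its role. By the first assertion of Lemma 7, each $N$-cycle has at least $|C_p||C_q|/M$ factorizations of the required type. We again get at least $MQ$ homomorphisms.

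If $t=2$, then $h\ge1$. For one handle, with generators mapping to $\alpha$ and $\beta$, use $\sigma_1=\alpha\in C_N$ and $\sigma_2=\beta\alpha^{-1}\beta^{-1}$. Each pair of $N$-cycles arises from $N$ choices of $\beta$. This also gives at least $MQ$ homomorphisms. ∎

## 6. Wild dessins are outnumbered

Call a dessin *rigid* if its automorphism group is trivial.

**Proposition 9.** *Each wild dessin $D$ can distribute a total weight of $1$ among rigid dessins having the same face degrees and genus at least $h(D)$, in such a way that each rigid dessin receives total weight at most $1$.*

Each wild $D$ chooses a site over which it is a tower, and distributes its weight equally among the rigid full covers of that site. These have the same face degrees as $D$. The ramification indices of a tower above a vertex $v$ divide $e_v$, so Riemann–Hurwitz gives the genus inequality.

We show that rigid full covers exist, and that a rigid dessin receives at most $w_N$ from all sites of degree $N$, where
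$$
w_9=w_{15}=\tfrac13,\qquad w_N=13/N^2\quad(N\ge21).
$$
This suffices, because the sum of $N^{-2}$ over odd $N\ge21$ is less than $1/40$.

### Step 1. Uniformization

Make the site $Y$ an orbifold as follows. Give each face centre the order $e_\phi$. Give each vertex the order $n_v^*$, the largest divisor of $n_v$ composed of primes dividing $N$. Its Euler characteristic satisfies $0<-\chi<b-1$, so it is $\mathbb H^2/K$ for a Fuchsian group $K$. We use the complex structure defined by the dessin.

Let $\Lambda$ be the group of orientation- and colour-preserving automorphisms of the lifted map on $\mathbb H^2$. It is a Fuchsian group containing $K$. Put $\iota=|\Lambda:K|$.

The quotient by $\Lambda$ is a dessin. Its vertex cone orders are odd and have the same $p$- and $q$-parts as its numbers $n_v$. Apply Lemma 2 to this dessin. If $p<q$, considering the three kinds of core gives
$$
-\chi(\Lambda)\ge1-\tfrac12-\tfrac2{15}=\tfrac{11}{30}.
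$$
If $p=q$, we get $-\chi(\Lambda)\ge\frac12-\frac2{n^*}$, where $n^*\ge N$ is the largest $n_v^*$ in $Y$. Hence
$$
\iota<3.6(b-1),\qquad\text{and}\qquad\iota<3(b-1)\ \text{ if }N>9.\tag{3}
$$

If $b=2$, then $\iota=1$. Indeed, (3) gives $\iota\le2$ when $N>9$. When $N=9$, all three cone orders equal $n^*$, so
$$
\iota\le\frac{1-3/n^*}{1/2-2/n^*}<3 .
$$
If $\iota$ were $2$, the resulting double cover would be unramified at vertices. Then $Y$ would have at least four $p$-cones, whereas it has only three special points.

A full cover $D'$ corresponds to a maximal subgroup $H<K$ of index $N$, and $\operatorname{Aut}D'=N_\Lambda(H)/H$. The orbifold $\mathbb H^2/H$ has no cone points at faces, so it depends only on $D'$ and $N$. The same is therefore true of $\Lambda$ and $\iota$.

Distinct minimal overgroups of $H$ intersect in $H$. So at most $(N\iota-1)/(N-1)$ of them contain $H$ with index $N$. Each site has at most $\iota$ automorphisms. Consequently, among all full covers of all sites of degree $N$, the dessin $D'$ occurs at most $\frac98\iota^2$ times, and at most once if $\iota=1$.

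### Step 2. Many full covers are rigid

If $b=2$, all full covers are rigid. We claim that for $b\ge3$ at least $Q/2-\iota$ are rigid.

Let $\delta\in N_\Lambda(H)\setminus H$, so that $\delta\notin K$. If $\delta$ does not normalize $K$, then $H=K\cap\delta K\delta^{-1}$ by maximality. There are fewer than $\iota$ such $H$.

Otherwise we may take $\delta$ to have prime order $\ell$ modulo $K$. The monodromy then extends to $K'=\langle K,\delta\rangle$, acting on the cosets of $\langle H,\delta\rangle$. There are fewer than $\iota$ such groups $K'$. Let $J$ be the number of homomorphisms $K'\to S_N$ that restrict to full covers. It suffices to show that
$$
J/(MQ)\le1/(2\iota).\tag{4}
$$

Suppose that $\delta$, acting on $Y$, fixes $i_0$ nonspecial points and $i_1$ special points, and has $k$ free orbits of special points. Let $h'$ be the genus of the quotient, and put $\xi=2h'+i_0+i_1-2\ge0$. Riemann–Hurwitz gives
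$$
2h-2h'=(\ell-1)\xi,\qquad b-1\le\ell(\xi+k).
$$
Write $\Pi=\Pi_1\Pi_2^\ell$, where $\Pi_1$ comes from the fixed points and $\Pi_2$ from representatives of the free orbits. We shall find $\epsilon$ such that
$$
J/(MQ)\le\kappa M^{2-\epsilon},\qquad\epsilon\ge2.36,\qquad\epsilon\ge(b-1)/6.\tag{5}
$$
This implies (4). Indeed, $\iota\le22\epsilon$ by (3), and $44\epsilon\kappa\le M^{\epsilon-2}$ for $\epsilon\ge2.36$. For the last inequality, use $\kappa=2/3$ and $M^{0.36}>100$ when $N=9$, and $\kappa\le2N$ when $N\ge15$.

To bound $J$, count the possible images of all but one of the standard generators of $K'$.

*The case $\ell=2$.* Let $C$ be the largest class belonging to a free orbit, and omit that generator. By (2),
$$
J\le M^{2h'+i_1+2i_0/3}\,\Pi_2/|C| .
$$
Since $i_0+i_1\le\xi+2$, we may take
$$
M^\epsilon=M^{(\xi-1)/3}\,\Pi_2\,|C| .
$$
Then $\epsilon\ge\xi/3+0.6k\ge(b-1)/6$. The involution fixes no vertex, so its free orbits include a core of the quotient, or three $N$-cones if $p=q$. By (2), $\Pi_2|C|\ge M^{2.7}$. Hence $\epsilon\ge2.36$.

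*The case $\ell\ge3$.* Allow $M$ images at each fixed point, and omit one fixed point if there is one. We may take
$$
M^\epsilon=M^{(\ell-2)\xi}\,\Pi_1\Pi_2^{\ell-1}.
$$
This product has $\nu=i_1+(\ell-1)k\ge2$ class factors. So
$$
\epsilon\ge(\ell-2)\xi+0.6\nu\ge(b-1)/3 .
$$
We also get $\epsilon\ge2.4$, except possibly in two cases.

* Suppose $\xi=1$ and $\nu=2$. The special points are two fixed points or a single orbit. They are therefore all $N$-cones, and $\epsilon\ge1+1.64$.
* Suppose $\xi=0$ and $\nu\le3$. Since $b\ge3$, we have $\ell=3$ and $k=1$. If there were no fixed points, the quotient would have a single $p$-cone, contrary to Lemma 2. So $h=0$ and $i_0=i_1=1$, and the free orbit consists of $N$-cones. For $N\ge15$ this gives $\epsilon\ge0.6+1.8$. For $N=9$, omit the special fixed point. The generator at the other fixed point has order $3$, so it has at most $5769<M^{0.7}$ images. We may thus increase $\epsilon$ by $0.3$, to at least $0.6+1.64+0.3$.

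This proves (5) and the claim.

### Step 3. Counting towers

Let $R$ be the number of isomorphism classes of tops of towers over the site. By Steps 1 and 2 it suffices to prove
$$
w_NQ\ge R\quad(b=2),\qquad\qquad w_NQ\ge\tfrac94\iota^2(R+1)\quad(b\ge3).\tag{6}
$$
The punctured site has free fundamental group of rank $b$. A subgroup of index $q$ has rank $q(b-1)+1$.

*The case $p<q$.* Let $j$ be $2h$ plus the number of special points outside the core. Put
$$
U=\frac{|C_p||C_q|}M=\frac1N\prod_{\substack{1\le i<N\\ \gcd(i,N)=1}}i,\qquad\Theta=\tfrac32p^q+\tfrac54q^p .
$$
Since $|C_p|=Uz_q$, Lemma 8 gives, for each of the three kinds of core,
$$
Q\ge\frac{U^{b-1}(z_q/N)^j}{2N}\ge\frac{U^{b-1}(q+1)^j}{2N}.
$$
For either prime, exactly two points of the core have label divisible by it. So the bottom cover of a tower, of either degree, has at most $(q+1)^j$ possibilities. Since $q^p<p^q$, it follows that
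$$
R+1\le(q+1)^j\,\Theta\,p^{q(b-2)} .
$$

We claim that
$$
w_NU\ge2N\Theta.\tag{7}
$$
This gives $U/p^q\ge3N/w_N\ge135$, and hence $w_NQ/(R+1)\ge135^{b-2}$. By (3), this implies (6).

For $N=15$, inequality (7) reads $896896/45\ge15622.5$. For $N\ge21$, pairing $i$ with $N-i$ gives
$$
2NU\ge(2N-4)^{(p-1)(q-1)/2}\ge N^4p^q .
$$
For $p=3$ the last inequality follows from $2N-4\ge1.8N$ and $1.8^6\cdot21^{q-5}\ge3^q$. For $p\ge5$ it follows from $N^{2q-2}\ge N^4p^q$. Since $\Theta\le2.75p^q$, we obtain (7).

*The case $p=q\ge5$.* Here $Q\ge M^{0.6(b-1)}\ge p^{3p(b-1)}$, while $R+1\le2p^{(p+1)(b-1)}$. So $w_NQ/(R+1)\ge6p^{5(b-1)}$, which implies (6).

*The case $N=9$.* Here $Q\ge746\cdot2240^{b-2}$ and $R\le(3^b-1)(3^{3b-2}-1)/4$. With (3), these give (6) for $b=2$ and for $b\ge4$.

For $b=3$ there are at most $13$ bottom covers. Each has at most $1093$ cyclic triple covers, corresponding to the lines in a seven-dimensional space over $\mathbb F_3$. By inflation–restriction, the deck group of the bottom cover fixes a three-dimensional subspace. It therefore has $(1093+2\cdot13)/3=373$ orbits on lines. Thus $R\le4849$. Since $\iota\le7$, inequality (6) follows from
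$$
746\cdot2240/3>\tfrac94\cdot49\cdot4850 .
$$

This proves Proposition 9. ∎

## 7. Proof of the Theorem

**Symmetric groups.** Fix $g\in S_n$ and an irreducible character $\eta$ of its centralizer. By Proposition 6, the multiplicity of $\eta$ in $\mathcal L$ is
$$
\sum_D\langle\theta_D,\eta|_{\operatorname{Aut}D}\rangle ,
$$
summed over the dessins whose face permutation has the cycle type of $g$. A rigid dessin contributes $\eta(1)$. A wild dessin contributes a number of absolute value at most $\eta(1)$. Every other dessin contributes a nonnegative number.

By Proposition 9, the sum contains at least as many rigid dessins as wild ones. So the multiplicity is nonnegative. Hence $\mathcal L$ is a character, and so is $\mathcal F=\operatorname{Exp}\mathcal L$.

**Wreath products.** The group $T\wr S_n$ is the automorphism group of a free $T$-set with $n$ orbits. We repeat §2 with free $T$-sets and $T$-equivariant permutations. Integrality now comes from [E].

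In a transitive object, the abelian group $\hat Z=\langle T,z\rangle$ acts freely, with quotient a dessin $Y$, and $\hat Z/T=\mathbb Z/d$. The monodromy takes values in $\hat Z$. Since $|T|$ is prime to $m$, the equation $n_vc_v=\pm z$ is solvable exactly when $\gcd(n_v,d)=1$. The solutions are then unique and sum to zero. So Lemma 1 holds with $D$ replaced by a $T$-cover $\tilde D\to D$, not necessarily connected, that is unramified at vertices. The function $\gamma_D$ is pulled back to $\operatorname{Aut}\tilde D$.

A nonempty fibre is now a coset of $\operatorname{Hom}(H_Y,\hat Z)$, where $H_Y$ is the first homology of the closed orbifold $Y$ with cone orders $n_v$. The torsion of $H_Y$ has order prime to $|T|$. Hence reduction modulo $T$ maps this fibre onto an ordinary fibre, and all preimages have the same size. So (1) persists, and
$$
\mathcal L=\sum_{\tilde D}\operatorname{ch}\tilde\theta_D ,
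$$
where $\tilde\theta_D$ is the pullback of $\theta_D$.

Fix $g\in T\wr S_n$ and $\eta$. If $\eta$ is nontrivial on the central subgroup $T$, every contribution vanishes. Otherwise, each $\tilde D$ contributes $\eta(1)$ if $D$ is rigid, at most $\eta(1)$ in absolute value if $D$ is wild, and a nonnegative number in all other cases.

Let $\beta$ be the number of assignments of monodromies in $T$ to the faces, with sum zero, that give the conjugacy class of $g$. It depends only on $g$. There are at most $\beta|T|^{2h(D)}$ relevant classes $\tilde D$ over $D$, with equality if $D$ is rigid. Proposition 9, including its genus inequality, gives
$$
\sum_{D\text{ wild}}|T|^{2h(D)}\le\sum_{D\text{ rigid}}|T|^{2h(D)} ,
$$
where both sums run over dessins with the given face degrees. So $\mathcal L$ and $\mathcal F$ are again characters.

**Normal subgroups.** Let $W$ be normal in $T\wr S_n$, of index prime to $m$. Then $x^m\in W$ implies $x\in W$. So the function $F_g$ for $W$ is the restriction of the function $F_g$ for $T\wr S_n$, and is therefore a character. ∎

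## References

[AHR] R. M. Adin, P. Hegedűs, Y. Roichman, *Higher Lie characters and root enumeration in classical Weyl groups*, arXiv:2312.08904.

[C] R. Courter, *Computing higher indicators for the double of a symmetric group*, arXiv:1206.6908.

[E] P. Etingof, *On some properties of quantum doubles of finite groups*, arXiv:1208.4874.

[GM] R. Guralnick, S. Montgomery, *Frobenius–Schur indicators for subgroups and the Drinfel'd double of Weyl groups*, Trans. Amer. Math. Soc. 361 (2009), 3611–3632.

[IMM] M. Iovanov, G. Mason, S. Montgomery, *FSZ-groups and Frobenius–Schur indicators of quantum doubles*, arXiv:1208.4153.

[K] M. Keilberg, *Higher indicators for the doubles of some totally orthogonal groups*, arXiv:1207.4533.

[KMM] Y. Kashina, G. Mason, S. Montgomery, *Computing the Frobenius–Schur indicator for abelian extensions of Hopf algebras*, arXiv:math/0108131.

[KSZ] Y. Kashina, Y. Sommerhäuser, Y. Zhu, *On higher Frobenius–Schur indicators*, Mem. Amer. Math. Soc. 181 (2006).

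[LS] M. W. Liebeck, A. Shalev, *Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks*, J. Algebra 276 (2004), 552–601.

[S] T. Scharf, *Die Wurzelanzahlfunktion in symmetrischen Gruppen*, J. Algebra 139 (1991), 446–457.

[Sch] P. Schauenburg, *Higher Frobenius–Schur indicators for Drinfeld doubles of finite groups through characters of centralizers*, arXiv:1604.02378.

[St] R. P. Stanley, *Enumerative Combinatorics*, Vol. 2, Cambridge University Press, 1999.
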